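\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\Hc}{\mathcal H}\newcommand{\Kc}{\mathcal K}\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}\newcommand{\Rc}{\mathcal R}\newcommand{\Ec}{\mathcal E}
\newcommand{\Cc}{\mathcal C}\newcommand{\Ac}{\mathcal A}\newcommand{\DD}{\mathbf D}
\newcommand{\e}{\varepsilon}\newcommand{\la}{\lambda}\newcommand{\1}{\mathbf 1}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\innp}[2]{\langle #1,#2\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
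\newcommand{\stepp}{\smallskip\noindent$\bullet$\quad}

\begin{document}

\title[Quantum diffusion with an arbitrary static background]{Quantum diffusion in a fluctuating potential with an arbitrary static background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger equation on $\Z^d$ with a bounded static potential and a Markovian fluctuating potential. We prove that all position moments grow diffusively whatever the static potential is, as conjectured by Schenker, Tilocco and Zhang. For an ergodic background, possibly perturbed by a term vanishing at infinity, we obtain a local central limit theorem for almost every realization of the background. We then show that the Gaussian profile appears without averaging over the noise. We also find the order of the diffusion matrix at weak noise for ballistic and for localized backgrounds. The averaged density matrix resembles a damped wave on a wave guide.
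\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A quantum particle on a lattice can be ballistic, localized, or have an intermediate behavior, depending on the potential. It is expected that any amount of noise destroys these distinctions and makes the motion diffusive. The aim of this paper is to prove this with no structural assumption on the static potential, and to describe the asymptotic profile when the latter is ergodic.

Let $d\ge1$. The static Hamiltonian is a selfadjoint operator $H$ on $\ell^2(\Z^d)$ whose matrix satisfies, for some $r_0,m_0\ge1$,
\begin{equation}\label{hyp-H}
|H(x,y)|\le m_0,\qquad H(x,y)=0\ \text{ if }|x-y|>r_0,\qquad |H(x,y)|\ge m_0^{-1}\ \text{ if }|x-y|=1.
\end{equation}
The main example is $H=-\Delta+u$, where $u$ is any bounded real function. Magnetic fields and non-constant hopping are also allowed.

The noise is a stationary Markov process $(\omega_t)_{t\ge0}$ with right-continuous paths in a Polish space $\Omega$. We denote by $\mu$ the law of $\omega_0$, and by $\E$ both the expectation for the process and the integral with respect to $\mu$. We assume that $f\mapsto\E[f(\omega_0)\,|\,\omega_t=\cdot\,]$ is a strongly continuous semigroup $e^{-tB}$ on $L^2(\Omega,\mu)$, and that for some $\gamma>0$ and all $f\in\Dom(B)$
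\begin{equation}\label{hyp-B}
\Re\innp f{Bf}\ge\gamma\nr{f-\E f}^2,\qquad|\Im\innp f{Bf}|\le\gamma^{-1}\Re\innp f{Bf}.
\end{equation}
Inner products are antilinear in the first variable. The operators $B$ and $B^*$ vanish on constants and are invertible on functions of mean zero, and $B^*$ satisfies the same gap estimate as $B$.

For $x\in\Z^d$, let $v_x:\Omega\to[-1,1]$ be measurable with mean zero. For $x=(x_1,\dots,x_n)\in(\Z^d)^n$ we set $v_x=v_{x_1}+\dots+v_{x_n}$, and we write $x\sim y$ if $y$ is a permutation of $x$. The noise has to distinguish different positions:
\begin{equation}\tag{$A_n$}
\Re\innp{v_x-v_y}{B^{-1}(v_x-v_y)}\ge\gamma\qquad\text{for all }x,y\in(\Z^d)^n\text{ with }x\not\sim y.
\end{equation}
We always assume \eqref{hyp-H}, \eqref{hyp-B} and $(A_1)$. Condition $(A_2)$ is only needed for Theorem~\ref{th-self}. These hypotheses on the noise follow \cite{KS}, whose lower bound on $\nr{B^{-1}(v_x-v_y)}$ implies $(A_1)$ by \eqref{hyp-B}. They hold for the \emph{flip process}, in which the $v_x$ are independent signs reversed at a rate $r>0$. Indeed $B$ is then selfadjoint with gap $2r$, the $v_x$ are orthonormal, and $Bv_x=2rv_x$.

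Given a finitely supported $\psi_0$ of norm $1$, we consider the solution of
\begin{equation}\label{schr}
i\partial_t\psi_t(x)=(H\psi_t)(x)+\la v_x(\omega_t)\psi_t(x),
\end{equation}
and we set $p_t(x)=\E|\psi_t(x)|^2$. We take $\la\in(0,1]$. Larger couplings reduce to $\la=1$ by a change of the time unit.

\medskip

Diffusion was derived for white noise in \cite{OE}. The Markovian model \eqref{schr} goes back to Pillet \cite{Pil}. For a general bounded static potential, Tcheremchantsev \cite{Tch1,Tch2} showed that the moment of order $q$ of $p_t$ behaves like $t^{q/2}$ up to powers of $\ln t$. Exact diffusive scaling and a central limit theorem were obtained for $u=0$ by Kang and Schenker \cite{KS} (see \cite{MS} for higher moments), and for periodic $u$ by Schenker, Tilocco and Zhang \cite{STZ}. Schenker \cite{Sch} treated ergodic potentials after an additional average over the static disorder, and \cite{FS} gives a result of the same type for a Lindblad equation. These exact results rely on a Fourier transform, which requires translation invariance at least in law.

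In the introduction of \cite{STZ} it is conjectured that the upper and lower diffusion constants are finite and positive for \emph{every} bounded potential and every $\la>0$. Our first result proves this conjecture, for all moments and with explicit dependence on $\la$.

\begin{theorem}[Diffusive bounds]\label{th-main}
There exists $C\ge1$, depending only on $d,r_0,m_0,\gamma$ and $\psi_0$, such that for $\la\in(0,1]$, $\kappa\in[0,1]$ and $t\ge0$
\begin{equation}\label{gauss}
\big\Vert e^{\kappa|x|}p_t\big\Vert_{\ell^2(\Z^d)}\le C(1+\la^2t)^{-\frac d4}\exp\big(C\la^{-2}\kappa^2t\big).
\end{equation}
For $q>0$ there exists $C_q\ge1$, depending on $q$ and the same data, such that for $t\ge C\la^{-2}$
\begin{equation}\label{moments}
C_q^{-1}(\la^2t)^{\frac q2}\le\sum_{x\in\Z^d}|x|^qp_t(x)\le C_q\Big(\frac{\ln(2/\la)}{\la^2}\,t\Big)^{\frac q2}.
\end{equation}
\end{theorem}

There is no logarithm in time. Both powers of $\la$ are attained, by Theorem~\ref{th-weak} below. We do not know whether the factor $\ln(2/\la)$ is needed.

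\begin{corollary}\label{cor}
Let $\la$ be fixed. Then
\[
0<\liminf_{t\to\infty}\frac1t\sum_x|x|^2p_t(x)\le\limsup_{t\to\infty}\frac1t\sum_x|x|^2p_t(x)<\infty.
\]
Moreover, given $\delta>0$ there is $C$ such that for each large $t$ we have $t/C\le\sum_x|x|^2|\psi_t(x)|^2\le Ct$ with probability at least $1-\delta$.
\end{corollary}

To identify a profile we need some homogeneity at large scales. Let $(\tau_a)_{a\in\Z^d}$ be an ergodic measure preserving action on a probability space $\Theta$, with expectation $\mathbf E$. Let $(H_\theta)_{\theta\in\Theta}$ be a measurable family satisfying \eqref{hyp-H}, and let $(\sigma_a)_{a\in\Z^d}$ be an action on $\Omega$ which preserves $\mu$. We assume that
\begin{equation}\label{hyp-erg}
H_\theta(x+a,y+a)=H_{\tau_a\theta}(x,y),\qquad v_{x+a}=v_x\circ\sigma_a,\qquad B(f\circ\sigma_a)=(Bf)\circ\sigma_a.
\end{equation}
This covers periodic, quasi-periodic and Anderson potentials. We say that $H$ is \emph{asymptotic to} $H_\theta$ if it satisfies \eqref{hyp-H} and $H(x,y)-H_\theta(x,y)\to0$ as $|x|\to\infty$, uniformly in $y$. No rate is required.

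\begin{theorem}[Comparison with the heat equation]\label{th-heat}
Assume \eqref{hyp-erg} and let $\la\in(0,1]$. There exist a positive definite real symmetric matrix $\DD(\la)$ and a set $\Theta_\la$ of full measure with the following property. Let $G_t$ be the fundamental solution of $\partial_t-\operatorname{div}(\DD(\la)\nabla)$ on $\R^d$. If $\theta\in\Theta_\la$ and $H$ is asymptotic to $H_\theta$, then
\[
t^{\frac d4}\nr{p_t-G_t}_{\ell^2(\Z^d)}+\nr{p_t-G_t}_{\ell^1(\Z^d)}\xrightarrow[t\to\infty]{}0.
\]
Moreover $\sum_x\zeta(x/\sqrt t)\,p_t(x)\to\int_{\R^d}\zeta G_1$ for every continuous $\zeta$ of polynomial growth.
\end{theorem}

Compared with \cite{Sch}, the background is not averaged and the convergence holds at the scale of the lattice. The works quoted above all concern the mean density. The next result removes the average over the noise as well.

\begin{theorem}[Diffusion without averaging]\label{th-self}
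In the setting of Theorem~\ref{th-heat}, assume also $(A_2)$. Then for every continuous $\zeta$ of polynomial growth and every $q\in[1,\infty)$
\[
\E\,\Big|\sum_x\zeta\Big(\frac x{\sqrt t}\Big)|\psi_t(x)|^2-\int_{\R^d}\zeta G_1\Big|^q\xrightarrow[t\to\infty]{}0.
\]
In particular $t^{-1}\sum_x|x|^2|\psi_t(x)|^2$ converges in probability to $2\operatorname{tr}\DD(\la)$.
\end{theorem}

Such a self-averaging is expected on physical grounds \cite{SKR}, and it is known for continuous models in some scaling limits (see for instance \cite{BPR}). As far as we know, Theorem~\ref{th-self} is new even for $H=-\Delta$ and the flip process. We do not prove almost sure convergence with respect to the noise.

It is also conjectured in \cite{STZ} that the diffusion constant is of order $\la^{-2}$ when the noiseless motion is ballistic, and of order $\la^2$ when it is localized. We prove this for ergodic backgrounds, with both notions understood in the mean. For a unit vector $\xi\in\R^d$ we set
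\[
M_\xi(t)=\mathbf E\sum_x(\xi\cdot x)^2\big|e^{-itH_\theta}(x,0)\big|^2.
\]

\begin{theorem}[Weak noise]\label{th-weak}
Assume \eqref{hyp-erg}. There is $C\ge1$ such that $C^{-1}\la^2\le\xi\cdot\DD(\la)\xi\le C\la^{-2}$ for all $\la\in(0,1]$ and $|\xi|=1$. Moreover $M_\xi(t)/t^2$ has a limit as $t\to\infty$, and
\begin{equation}\label{weak}
\frac\gamma{4\la^2}\lim_{t\to\infty}\frac{M_\xi(t)}{t^2}\le\xi\cdot\DD(\la)\xi\le\frac{2\la^2}\gamma\sup_{t\ge0}M_\xi(t).
\end{equation}
\end{theorem}

The localized case is essentially contained in \cite{Sch}. The ballistic case was obtained for free and periodic Hamiltonians in \cite{KS,STZ}. For ballistic and localized quasi-periodic operators we refer to \cite{GK} and \cite{JK}, respectively.

\medskip

The use of heat-type resolvent bounds in a contour integral and the inclusion of perturbations vanishing at infinity come from the work of Malloug and Royer \cite{MR} on the damped wave equation in a wave guide. They show that the large time behavior is carried by the lowest transverse mode, on which the resolvent behaves near $0$ like that of the heat equation, while the other modes only contribute lower order terms. A parabolic dilation of the longitudinal variable then removes the part of the coefficients which decays at infinity. See \cite{JR,AKR,KLT} for later work on this diffusion phenomenon.

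Here the averaged density matrix is a function of $(x,y,\omega)$ which solves a conservative equation with damping $B$. We regard $x$ as the longitudinal variable and $(y-x,\omega)$ as the transverse one. The lowest transverse mode is $\delta_0\otimes1$, and its coefficient is $p_t$. Two features are absent from \cite{MR}: the operator is not close to one with constant coefficients, and $B$ vanishes on many other transverse modes. We therefore make the comparison with the heat operator at the level of quadratic forms, using a multiplier of hypocoercive type \cite{DMS}.

We also use Nash's inequality \cite{Nash} (combined with hypocoercivity in \cite{BDMMS}), Davies' exponential weights \cite{Dav}, and the correctors and oscillating test functions of stochastic homogenization \cite{PV}. The splitting into three blocks and the use of $B^{-1}$ to transfer the damping already appear in \cite{KS,Sch}. Theorem~\ref{th-self} is obtained by applying the same analysis to $\psi_t\otimes\psi_t$.

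Section~\ref{sec-res} contains the form and resolvent estimates. Theorem~\ref{th-main} is proved in Section~\ref{sec-bounds}, Theorems~\ref{th-heat} and \ref{th-self} in Section~\ref{sec-heat}, and Theorem~\ref{th-weak} in Section~\ref{sec-weak}.

\section{Resolvent estimates}\label{sec-res}

We fix $n\in\{1,2\}$ and assume $(A_n)$. In Sections~\ref{sec-res} and \ref{sec-bounds}, the constants $c,C>0$ depend only on $d,r_0,m_0,\gamma,\psi_0$, while $C_\la$ may also depend on $\la$.

\subsection{General properties}

For a matrix $A$ on $\Z^d$, we write $A^{(i)}$ for $A$ acting on the $i$-th variable of $(\Z^d)^n$. We set $H_n=\sum_iH^{(i)}$. Let $P$ be the orthogonal projection of $\ell^2(\Z^{nd})$ onto symmetric functions, so that $P=1$ if $n=1$.

We view the elements of $\Kc=L^2\big(\Omega;\ell^2(\Z^{nd}\times\Z^{nd})\big)$ as random Hilbert--Schmidt operators, and we define
\[
L=B+iK+i\la V,\qquad KU=[H_n,U],\qquad(VU)(x,y)=(v_x-v_y)U(x,y).
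\]
Here $B$ acts on the variable $\omega$. Since $K$ and $V$ are bounded and selfadjoint, $L$ is maximal accretive on $\Dom(B)$. It is reduced by the subspace
\[
\Hc=\{U\in\Kc:PUP=U\}.
\]
Let $\Psi_t=\psi_t^{\otimes n}$, $\rho_t(x,y)=\Psi_t(x)\overline{\Psi_t(y)}$ and $p_t^{(n)}(x)=\E|\Psi_t(x)|^2$. The following formula is due to Pillet \cite{Pil}.

\begin{lemma}\label{lem-pillet}
The function $U(t)=\E[\rho_t\,|\,\omega_t=\cdot\,]$ belongs to $\Hc$ and is equal to $e^{-tL}\rho_0$.
\end{lemma}

\begin{proof}
We have $\rho_t=\rho_0-i\int_0^t(K+\la V(\omega_s))\rho_s\,ds$. Given $\omega_s$, the integrand is independent of $\omega_t$. Conditioning on $\omega_t$ therefore gives
\[
U(t)=\rho_0-i\int_0^te^{-(t-s)B}(K+\la V)U(s)\,ds.
\]
The only locally bounded solution of this equation is $e^{-tL}\rho_0$.
\end{proof}

Note that $\rho_0\in\Dom(L)$ and $\nr{U(t)}\le1$.

\subsection{Separation of the transverse modes}

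We write $\Hc=\Hc_0\oplus\Hc_1\oplus\Hc_2$, where
\begin{itemize}
\item $\Hc_0$ consists of the non-random kernels supported in $\{x\sim y\}$,
\item $\Hc_1$ consists of the non-random kernels which vanish on $\{x\sim y\}$,
\item $\Hc_2$ consists of the kernels of mean zero.
\end{itemize}
The corresponding orthogonal projections are $\Pi_j$. We set $U_j=\Pi_jU$ and $U_\perp=U_1+U_2$.

We have $U_0=gP$ for a unique symmetric function $g\in\ell^2(\Z^{nd})$, given by $\E U(x,x)=g(x)P(x,x)$. Since $P(x,x)\in\{\frac12,1\}$, the norms $\nr{U_0}$ and $\nr g$ are equivalent. We write $\nabla U_0$ for the discrete gradient of $g$.

Let $Q$ be the restriction of $K$ to $\Hc_0$. Then
\[
(QU_0)(x,y)=(H_nP)(x,y)\,\big(g(y)-g(x)\big),
\]
so $Q$ maps $\Hc_0$ to $\Hc_1$. Suppose that $|x-y|=1$, with $x_i\ne y_i$. Then $(H_nP)(x,y)$ is equal to $H(x_i,y_i)$ or to $\frac12H(x_i,y_i)$. This gives the lower bound in
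\begin{equation}\label{Q}
c\nr{\nabla U_0}\le\nr{QU_0}\le C\nr{\nabla U_0}.
\end{equation}
The upper bound follows from $QU_0=[H_n,g]P$ and the finite range of $H_n$.

The operator $K$ commutes with $\E$. The operator $V$ vanishes on $\Hc_0$ and maps $\Hc_1$ to $\Hc_2$. Hence
\begin{equation}\label{blocks}
\begin{aligned}
(LU)_0&=iQ^*U_1,\\
(LU)_1&=iQU_0+i\Pi_1KU_1+i\la\Pi_1VU_2,\\
(LU)_2&=BU_2+iKU_2+i\la\Pi_2VU_2+i\la VU_1.
\end{aligned}
\end{equation}
Applying $(A_n)$ for each $(x,y)$, we also get
\begin{equation}\label{nondeg}
\Re\innp{VU_1}{B^{-1}VU_1}\ge\gamma\nr{U_1}^2.
\end{equation}

\subsection{Comparison with the heat operator}

For $U\in\Dom(L)\cap\Hc$ we set
\[
\Ec(U)=\Re\innp U{BU}+\la^2\nr{U_1}^2+\la^2\nr{\nabla U_0}^2.
\]
By \eqref{hyp-B},
\begin{equation}\label{E-low}
\Ec(U)\ge c\la^2\big(\nr{\nabla U_0}^2+\nr{U_\perp}^2\big).
\end{equation}
The right-hand side is the form of a Laplacian on the lowest mode and of a constant damping on all other modes. The next proposition says that $L$ has this structure for an equivalent inner product.

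\begin{proposition}\label{prop-S}
There is a selfadjoint operator $S$ on $\Hc$ with $\frac12\le S\le\frac32$ such that, for $U\in\Dom(L)\cap\Hc$,
\begin{gather}
\Re\innp{SU}{LU}\ge c\,\Ec(U),\qquad|\innp{SU}{LU}|\le C\la^{-2}\Ec(U),\label{S1}\\
\nr{(S-1)U}\le C\big(\nr{\nabla U_0}+\nr{U_\perp}\big).\label{S2}
\end{gather}
\end{proposition}

\begin{proof}
\stepp Let $T_1=i(B^*)^{-1}V\Pi_1$ and $T_0=iQ\Pi_0$. These are bounded operators with ranges in $\Hc_2$ and $\Hc_1$ respectively. For a small $\delta>0$ we set
\[
S=1+\delta\la(T_1+T_1^*)+\delta^{\frac32}\la^2(T_0+T_0^*).
\]
The bounds on $S$ and \eqref{S2} follow from the definition and \eqref{Q}.

\stepp Let $a_0=\nr{QU_0}$, $a_1=\nr{U_1}$, $a_2=\nr{U_2}$ and $b=\Re\innp U{BU}$. We have $\Re\innp U{LU}=b\ge\gamma a_2^2$. Since $\innp{T_1U}{BU_2}=\innp{iVU_1}{U_2}$, the expressions \eqref{blocks} give
\begin{align*}
\innp{T_1U}{LU}&=\la\innp{VU_1}{B^{-1}VU_1}+O(a_1a_2),&
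\innp U{T_1LU}&=O\big(a_2(a_0+a_1+a_2)\big),\\
\innp{T_0U}{LU}&=a_0^2+O\big(a_0(a_1+a_2)\big),&
\innp U{T_0LU}&=O(a_1^2).
\end{align*}
We set $y_0=\delta^{3/4}\la a_0$, $y_1=\delta^{1/2}\la a_1$ and $y_2=a_2$. With \eqref{nondeg} and $\la\le1$ we obtain
\[
\Re\innp{SU}{LU}\ge b+\gamma y_1^2+y_0^2-C\delta^{\frac14}\big(y_0^2+y_1^2+y_2^2\big).
\]
We fix $\delta$ small, independently of $\la$. This gives the first estimate in \eqref{S1}.

\stepp By \eqref{blocks} and the sector condition in \eqref{hyp-B}, we have $|\innp U{LU}|\le C(b+a_0^2+a_1^2)$. The four terms computed above satisfy the same bound, and the second estimate follows.
\end{proof}

For fixed $\la$ we deduce that the resolvent of $L$ obeys the same bounds as the heat resolvent in \cite[Section 2.2]{MR}.

\begin{proposition}\label{prop-res}
There exists $\vartheta\in(\frac\pi2,\pi)$, depending on $\la$, such that for $z\ne0$ with $|\arg z|\le\vartheta$ the operator $L+z$ is invertible on $\Hc$, with
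\[
\nr{(L+z)^{-1}}\le\frac{C_\la}{|z|},\qquad\nr{\nabla\Pi_0(L+z)^{-1}}+\nr{(1-\Pi_0)(L+z)^{-1}}\le\frac{C_\la}{|z|^{1/2}}.
\]
\end{proposition}

\begin{proof}
By \eqref{S1}, the numerical range of $L$ for the inner product $\innp{S\,\cdot}\cdot$ lies in a sector of half-angle less than $\frac\pi2$ around $\R_+$. Since $L+1$ is invertible, the complement of this sector lies in the resolvent set, and the norm of the resolvent is at most the inverse of the distance to the sector \cite[Theorem V.3.2]{Kato}. This gives the first estimate.

For $U=(L+z)^{-1}F$ we then have $\nr{LU}\le C_\la\nr F$. Hence $\Ec(U)\le C\nr U\nr{LU}\le C_\la|z|^{-1}\nr F^2$, and we conclude with \eqref{E-low}.
\end{proof}

\section{Diffusive bounds}\label{sec-bounds}

\subsection{Time decay}

Let $U(t)$ be as in Lemma~\ref{lem-pillet}.

\begin{proposition}\label{prop-decay}
For $t>0$ we have
\begin{gather}
\nr{U(t)}\le C(1+\la^2t)^{-\frac{nd}4},\label{decay}\\
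t^{\frac12}\big(\nr{\nabla U_0(t)}+\nr{U_\perp(t)}\big)+t\nr{LU(t)}\le C_\la t^{-\frac{nd}4}.\label{smooth}
\end{gather}
\end{proposition}

\begin{proof}
\stepp We recall Nash's inequality on $\Z^m$, used here with $m=nd$:
\[
\nr g_{\ell^2}^{2+4/m}\le C\nr{\nabla g}_{\ell^2}^2\nr g_{\ell^1}^{4/m}.
\]
If $U_0(t)=gP$, then $0\le g\le2p_t^{(n)}$, so $\nr g_{\ell^1}\le2$. Since $\nr{U_\perp}\le1$, we get
\[
\nr U^{2+4/m}\le C\big(\nr{\nabla U_0}^2+\nr{U_\perp}^2\big).
\]
By \eqref{S1} and \eqref{E-low}, the function $e(t)=\innp{SU(t)}{U(t)}$ satisfies $e'\le-c\la^2e^{1+2/m}$. This gives \eqref{decay}.

\stepp Let $\Gamma$ be the boundary of $\{|z|\ge1/t,\ |\arg z|\le\vartheta\}$, oriented upwards. Then
\[
e^{-tL}=\frac1{2i\pi}\int_\Gamma e^{tz}(L+z)^{-1}\,dz.
\]
Proposition~\ref{prop-res} shows that $\nabla\Pi_0e^{-tL}$ and $(1-\Pi_0)e^{-tL}$ have norm at most $C_\la t^{-1/2}$, and that $\nr{Le^{-tL}}\le C_\la t^{-1}$. We write $U(t)=e^{-tL/2}U(t/2)$ and use \eqref{decay} to get \eqref{smooth}.
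\end{proof}

\subsection{Weighted estimates}

In the rest of this section $n=1$, so that $U_0(t)=p_t$. For $\kappa\in[0,1]$ we set $N(t,\kappa)=\nr{e^{\kappa|x|}U(t)}$. The weight acts on the first variable of the kernel only.

\begin{lemma}\label{lem-weight}
For $0\le s\le t$ we have $N(t,\kappa)\le\sqrt3\,\exp\big(C\la^{-2}\kappa^2(t-s)\big)N(s,\kappa)$.
\end{lemma}

\begin{proof}
Let $\phi(x)=\kappa\min(|x|,R)$ and $F(t)=e^\phi U(t)$. Then $F'=-LF-iJF$, where $J$ is the left multiplication by $e^\phi He^{-\phi}-H$. This matrix has norm at most $C\kappa$ and vanishes on the diagonal, so $\Pi_0J\Pi_0=0$. With \eqref{S2} and \eqref{E-low} we deduce
\[
|\innp{SF}{JF}|\le C\kappa\nr F\big(\nr{\nabla F_0}+\nr{F_\perp}\big)\le C\kappa\la^{-1}\nr F\,\Ec(F)^{\frac12}.
\]
Then \eqref{S1} and Young's inequality give
\[
\frac d{dt}\innp{SF}F\le C\la^{-2}\kappa^2\innp{SF}F.
\]
We integrate and let $R\to\infty$.
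\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
\stepp For $\kappa\in(0,1]$ we set $t_\kappa=\la^2\kappa^{-2}$ and
\[
\nu(\kappa)=(1+\la^2t_\kappa)^{\frac d4}N(t_\kappa,\kappa).
\]
By Lemma~\ref{lem-weight}, $\nu(\kappa)\le CN(0,1)$ for $\kappa\in[\frac12,1]$. The Cauchy--Schwarz inequality gives
\[
N(4t_\kappa,\kappa/2)^2\le N(4t_\kappa,0)\,N(4t_\kappa,\kappa).
\]
We estimate the first factor by \eqref{decay} and the second by Lemma~\ref{lem-weight} with $s=t_\kappa$. Since $t_{\kappa/2}=4t_\kappa$, this gives $\nu(\kappa/2)\le C\nu(\kappa)^{1/2}$. By induction, $\nu\le C$ on $(0,1]$.

\stepp We now show that $N(t,\kappa)$ is bounded by the right-hand side of \eqref{gauss}. For $\kappa=0$ this is \eqref{decay}. If $t\ge t_\kappa$, we apply Lemma~\ref{lem-weight} with $s=t_\kappa$ and observe that
\[
\frac{1+\la^2t}{1+\la^2t_\kappa}\le\frac t{t_\kappa}=\la^{-2}\kappa^2t.
\]
If $\la^2\le t<t_\kappa$, we increase $\kappa$ to $\la/\sqrt t$ and use the bound on $\nu$. If $t<\la^2$, then $N(t,\kappa)\le N(t,1)\le C$. This proves \eqref{gauss}.

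\stepp By \eqref{decay} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ball}
\sum_{|x|\le R}p_t(x)\le C(1+R)^{\frac d2}(\la^2t)^{-\frac d4}.
\end{equation}
If $\la^2t$ is large enough and $R=c\la\sqrt t$ with $c$ small, this is at most $\frac12$. The lower bound in \eqref{moments} follows.

\stepp Let $\ell=\ln(2/\la)$ and $\kappa=\la\sqrt{\ell/t}$. We have $\kappa\le1$ for $t\ge\la^{-2}$. By \eqref{gauss},
\[
\sum_xe^{\kappa|x|/2}p_t(x)\le C\kappa^{-\frac d2}(\la^2t)^{-\frac d4}e^{C\ell}\le e^{C'\ell}.
\]
Thus for $s\ge0$ the mass of $p_t$ in $\{|x|\ge2(C'\ell+s)/\kappa\}$ is at most $e^{-s}$. The moment of order $q$ is then at most $C_q(\ell/\kappa)^q$, which is the upper bound in \eqref{moments}.
\end{proof}

Corollary~\ref{cor} follows from \eqref{moments}, \eqref{ball} and Markov's inequality.

\section{Comparison with the heat equation}\label{sec-heat}

From now on we assume \eqref{hyp-erg}.

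\subsection{Correctors}\label{sec-corr}

In this paragraph the constants do not depend on $\la$, except for $C_\la$. Let $\Mc$ be the Hilbert space of kernels $W(\theta,\omega;x,y)$, with $x,y\in\Z^d$, such that
\[
W(\theta,\omega;x+a,y+a)=W(\tau_a\theta,\sigma_a\omega;x,y),
\]
endowed with the norm
\[
\nr W^2=\mathbf E\,\E\sum_y|W(0,y)|^2=\mathbf E\,\E\sum_x|W(x,0)|^2.
\]
The two expressions agree by stationarity. They show that the left and right multiplications by $H_\theta$ and by $v$ are bounded and selfadjoint. Hence $K=[H_\theta,\cdot]$, $V$, $B$ and $L$ are defined on $\Mc$, and $\nr V\le2$.

We have a decomposition $\Mc_0\oplus\Mc_1\oplus\Mc_2$ as in Section~\ref{sec-res} with $n=1$, where ``non-random'' means independent of $\omega$. The relations \eqref{blocks} and \eqref{nondeg} still hold. The space $\Mc_0$ consists of the diagonal kernels $w(\tau_x\theta)$ with $w\in L^2(\Theta)$. We denote by $\Rc$ the closure of $Q\Mc_0$ in $\Mc_1$.

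For $\xi\in\R^d$, the velocity $j_\xi=i[H_\theta,\xi\cdot X]\in\Mc_1$ has kernel $iH_\theta(x,y)\,\xi\cdot(y-x)$. By \eqref{hyp-H} and Jensen's inequality, for $w\in\Mc_0$ we have
\[
\nr{j_\xi+iQw}^2\ge m_0^{-2}\sum_{k=1}^d\mathbf E\,|\xi_k+w\circ\tau_{e_k}-w|^2\ge m_0^{-2}|\xi|^2.
\]
Therefore
\begin{equation}\label{dist}
\operatorname{dist}(j_\xi,\Rc)\ge m_0^{-1}|\xi|.
\end{equation}

\begin{proposition}\label{prop-corr}
Let $\Nc=(\Mc_1\ominus\Rc)\oplus\Mc_2$. For $\xi\in\R^d$ there is a unique $W=W^\xi\in\Nc\cap\Dom(L^*)$ such that $R:=L^*W-j_\xi$ belongs to $\Rc$. It depends linearly on $\xi$. The real symmetric matrix $\DD=\DD(\la)$ defined by $\xi\cdot\DD\xi=\Re\innp{W^\xi}{j_\xi}$ satisfies
\begin{equation}\label{D}
\xi\cdot\DD\xi\ge\gamma\nr{W_2}^2,\qquad c\la^2|\xi|^2\le\xi\cdot\DD\xi\le C\la^{-2}|\xi|^2.
\end{equation}
\end{proposition}

\begin{proof}
\stepp Let $\Pi_\Nc$ be the orthogonal projection onto $\Nc$. For $W\in\Nc\cap\Dom(L^*)$ and $F=\Pi_\Nc L^*W$ we have
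\[
B^*W_2-iKW_2-i\la\Pi_2VW_2-i\la VW_1=F_2.
\]
We apply $(B^*)^{-1}$ to this equality. Since $\nr{(B^*)^{-1}VW_1}\ge\frac\gamma2\nr{W_1}$ by \eqref{nondeg}, we get
\begin{equation}\label{W1}
\la\nr{W_1}\le C\big(\nr{W_2}+\nr{F_2}\big).
\end{equation}
Moreover $\gamma\nr{W_2}^2\le\Re\innp WF$, so $\nr W\le C_\la\nr F$. The same argument applies to $\Pi_\Nc L$, which is the adjoint of $\Pi_\Nc L^*$ on $\Nc$. Thus $\Pi_\Nc L^*$ is invertible on $\Nc$.

For $W\in\Nc\cap\Dom(L^*)$ we have $\Pi_0L^*W=-iQ^*W_1=0$. Hence $L^*W-j_\xi\in\Rc$ if and only if $\Pi_\Nc L^*W=\Pi_\Nc j_\xi$. This proves existence and uniqueness.

\stepp Since $W\perp\Rc$, we have $\xi\cdot\DD\xi=\Re\innp W{L^*W}\ge\gamma\nr{W_2}^2$. By \eqref{W1} with $F_2=0$,
\[
c\la^2\nr{W_1}^2\le\xi\cdot\DD\xi\le C|\xi|\nr{W_1},
\]
which gives the upper bound. Taking the mean over $\omega$ in the equation for $W$ yields
\begin{equation}\label{mean}
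j_\xi+R=-iKW_1-i\la\,\E(VW_2).
\end{equation}
With \eqref{dist} and \eqref{W1} this gives $|\xi|\le C\la^{-1}\nr{W_2}$, and the lower bound follows.
\end{proof}

\subsection{The dilated problem}

We now fix $\la$, and the constants may depend on it. We write $j_k$ and $W^k$ for $j_{e_k}$ and $W^{e_k}$. For each $\delta\in\{1,\frac12,\frac13,\dots\}$ we make two choices.

First, by the definition of $\Rc$ we can choose $w^k\in\Mc_0$ such that $Z^k=W^k+w^k$ satisfies
\begin{equation}\label{Z}
r^k:=L^*Z^k-j_k\in\Mc_1,\qquad\Vert r^k\Vert\le\delta.
\end{equation}
Second, consider $a_{lk}(\theta)=\E\,(j_lZ^k)(0,0)$. It does not depend on $w^k$, because $j_l$ vanishes on the diagonal. It belongs to $L^2(\Theta)$ and has mean $\innp{j_l}{W^k}$. By ergodicity, sums of coboundaries are dense among functions of mean zero. We can thus choose $h_0,\dots,h_d\in L^2(\Theta)$, depending on $(l,k)$, such that
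\begin{equation}\label{cobord}
a_{lk}-\innp{j_l}{W^k}=h_0+\sum_{m=1}^d\big(h_m\circ\tau_{e_m}-h_m\big),\qquad\nr{h_0}\le\delta.
\end{equation}

Let $\Cc$ be a centered cube in $\R^{nd}$. For $\e>0$ we set $\Cc_\e=\{x\in\Z^{nd}:\e x\in\Cc\}$ and $\eta=\e^{nd/2}$. Given $W\in\Mc$, the pointwise ergodic theorem for $\Z^d$-actions, applied to $\E\sum_y|W(0,y)|^2$, shows that for almost every $\theta$ and all $\Cc$
\begin{equation}\label{birk}
\lim_{\e\to0}\eta\,\big\Vert\1_{\Cc_\e}W^{(i)}\big\Vert_\Kc=|\Cc|^{\frac12}\nr W.
\end{equation}
We define $\Theta_\la$ as a set of full measure on which the following holds for the countably many elements $Z^k$, $r^k$, $h_m$ above. The limit \eqref{birk} is valid, the rows and columns are in $L^2(\Omega;\ell^2)$, the rows of $Z^k$ are in $\Dom(B^*)$, and the identities in \eqref{Z} and \eqref{cobord} hold at all lattice points.

Let $\theta\in\Theta_\la$ and let $H$ be asymptotic to $H_\theta$. We introduce the probability measures and the operator
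\[
m_t^\e=\sum_{x\in\Z^{nd}}p^{(n)}_{t/\e^2}(x)\,\delta_{\e x},\qquad\Ac=\sum_{i=1}^n\operatorname{div}_{x_i}(\DD\nabla_{x_i}).
\]

\begin{proposition}\label{prop-hom}
Let $n\in\{1,2\}$ and assume $(A_n)$. Let $\zeta\in C_0^\infty(\R^{nd},\R)$ and $0<s<T$. Then, uniformly in $t\in[s,T]$,
\[
\frac d{dt}\int\zeta\,dm_t^\e-\int\Ac\zeta\,dm_t^\e\xrightarrow[\e\to0]{}0.
\]
\end{proposition}

\begin{proof}
\stepp We write $U=U(t/\e^2)=gP+U_\perp$. By Proposition~\ref{prop-decay},
\begin{equation}\label{sizes}
\nr U=O(\eta),\qquad\nr{\nabla g}+\nr{U_\perp}=O(\e\eta),\qquad\nr{LU}=O(\e^2\eta).
\end{equation}
Let $\Cc$ contain a neighborhood of the support of $\zeta$. For a function $b$ on $\R^{nd}$, we denote by $b_\e$ the multiplication by $b(\e x)$. We write $\partial_{ik}$ for the derivative with respect to the $k$-th coordinate of $x_i$.

We fix $\delta$. The symbols $O$ and $o$ may depend on $\delta$, but the constants denoted by $C$ do not. Our test kernel is
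\[
\Phi=\zeta_\e+\e Y,\qquad Y=\sum_{i,k}(\partial_{ik}\zeta)_\e\,(Z^k)^{(i)}.
\]
It belongs to $\Dom(L^*)\subset\Kc$, and $\nr Y=O(\eta^{-1})$ by \eqref{birk}. With \eqref{sizes} we get
\begin{equation}\label{start}
\frac d{dt}\int\zeta\,dm_t^\e=-\e^{-2}\innp{\zeta_\e}{LU}=-\e^{-2}\innp\Phi{LU}+O(\e).
\end{equation}
We will use the following observation. If $x\sim y$ and $x,y$ differ in at most one of their $n$ components, then $x=y$. Hence a kernel which vanishes unless $x,y$ differ in exactly one component is orthogonal to $gP$.

\stepp We first replace $H$ by $H_\theta$. For a selfadjoint matrix $H'$ of range $r_0$, the observation gives
\[
\innp\Phi{[H'_n,U]}=\innp{[H'_n,\zeta_\e]}{U_\perp}+\e\innp Y{[H'_n,g]P}+\e\innp{[H'_n,Y]}{U_\perp}.
\]
If the entries of $H'$ are bounded by $\delta'$, the right-hand side is $\delta'\,O(\e^2)$ by \eqref{sizes}.

If $H'$ has finitely many nonzero entries, then the nonzero rows and columns of $H'_n$ lie in a set $\Lambda=\{x:\min_i|x_i|\le N\}$. The right-hand side is then
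\[
O(\e^2\eta)\Big(|\Lambda\cap\Cc_\e|^{\frac12}+\nr{\1_\Lambda Y}+\nr{Y\1_\Lambda}\Big).
\]
In each of these three terms one of the $n$ variables stays in a fixed finite set. By \eqref{birk} and the finiteness of the rows and columns of $Z^k$, they are $O(\e^{-(n-1)d/2})$. The total is $O(\e^{2+d/2})$.

For any $\delta'>0$, the matrix $H-H_\theta$ is the sum of two matrices of these two types. Denoting by $L_\theta$ the generator associated with $H_\theta$, we conclude that
\begin{equation}\label{remove}
\innp\Phi{LU}=\innp{L_\theta^*\Phi}U+o(\e^2).
\end{equation}

\stepp For $b$ equal to $\zeta$ or to one of its derivatives, Taylor's formula gives
\[
-i[(H_\theta)_n,b_\e]=-\e\sum_{i,l}(\partial_{il}b)_\e\,j_l^{(i)}+\e^2R_b.
\]
The matrix $R_b$ has finite range and bounded entries, and its nonzero rows and columns lie in $\Cc_\e$. It vanishes unless $x,y$ differ in exactly one component. The kernel $(Z^k)^{(i)}$ commutes with the Hamiltonian and the noise of the other variable, so $L_\theta^*(Z^k)^{(i)}=(j_k+r^k)^{(i)}$. The terms of order $\e$ containing $j_k$ cancel, and we are left with
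\begin{equation}\label{expand}
L_\theta^*\Phi=\e\sum_{i,k}(\partial_{ik}\zeta)_\e(r^k)^{(i)}+\e^2R_\zeta-\e^2A+\e^3\sum_{i,k}R_{\partial_{ik}\zeta}(Z^k)^{(i)},
\end{equation}
where
\[
A=\sum_{i,i',k,l}(\partial_{i'l}\partial_{ik}\zeta)_\e\,j_l^{(i')}(Z^k)^{(i)}.
\]
The first two terms in \eqref{expand} are orthogonal to $gP$. By \eqref{birk} and \eqref{sizes}, their inner products with $U$ are bounded by $C\delta\e^2+o(\e^2)$ and $O(\e^3)$ respectively. The last term contributes $O(\e^3)$, and so does $\e^2\innp A{U_\perp}$. With \eqref{start} and \eqref{remove} we obtain
\begin{equation}\label{reduced}
\Big|\frac d{dt}\int\zeta\,dm_t^\e-\innp A{gP}\Big|\le C\delta+o(1).
\end{equation}

\stepp Let $f=g/n$. If $n=1$, then $f=p_{t/\e^2}$ and
\begin{equation}\label{diag}
\innp A{gP}=\sum_xf(x)\,\E\overline{A(x,x)}.
\end{equation}
If $n=2$, the right-hand side of \eqref{diag} has the additional term $\sum_xf(x)\,\E\overline{A(x,\hat x)}$, where $\hat x=(x_2,x_1)$. The entry $A(x,\hat x)$ vanishes unless $x\in\Cc_\e$ and $|x_1-x_2|\le r_0$. It is then controlled by the rows of the $Z^k$ whose index is within distance $2r_0$ of $x_1$. By \eqref{birk}, $\sum_x\E|A(x,\hat x)|^2=O(\e^{-d})$. Since $\nr f=O(\e^d)$, the additional term is $O(\e^{d/2})$.

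Still for $n=2$, the functions $f$ and $p^{(2)}_{t/\e^2}$ differ only on $\{x_1=x_2\}$. Their difference is therefore $O(\e^{d/2})$ in $\ell^1(\Cc_\e)$.

\stepp The terms with $i'\ne i$ in $A$ vanish on the diagonal. Thus
\[
\E A(x,x)=\sum_{i,k,l}(\partial_{il}\partial_{ik}\zeta)(\e x)\,a_{lk}(\tau_{x_i}\theta).
\]
We insert \eqref{cobord} in \eqref{diag}. The contribution of $h_0$ is at most $C\delta+o(1)$. For the coboundaries we sum by parts in $x_i$. Since $\nr{\nabla(b_\e f)}=O(\e\eta)$ for $b=\partial_{il}\partial_{ik}\zeta$, they contribute $O(\e)$ by \eqref{birk}.

The constants $\innp{j_l}{W^k}$ give a term whose real part is $\sum_x(\Ac\zeta)(\e x)f(x)$. This is $\int\Ac\zeta\,dm_t^\e+o(1)$. Since $\int\zeta\,dm_t^\e$ is real, we can take real parts in \eqref{reduced}. The conclusion follows by letting $\e\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Convergence to the Gaussian profile}

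\begin{proof}[Proof of Theorems~\ref{th-heat} and \ref{th-self}]
\stepp Let $n$ be as in Proposition~\ref{prop-hom}. The marginals of $p_t^{(n)}$ are equal to $p_t$. By Theorem~\ref{th-main}, for $q>0$ and $s>0$ we thus have $\int|x|^q\,dm_t^\e\le C_qt^{q/2}$ for all $t\ge s$ when $\e$ is small.

Let $\xi=(\xi_1,\dots,\xi_n)\in\R^{nd}$, $\beta=\sum_i\xi_i\cdot\DD\xi_i$ and $F_\e(t)=\int e^{i\xi\cdot x}\,dm_t^\e$. We apply Proposition~\ref{prop-hom} to the real and imaginary parts of $e^{i\xi\cdot x}$ multiplied by a cut-off, and we integrate in time. The moment bound allows us to remove the cut-off. We obtain, for $s\in(0,1)$,
\[
\sup_{t\in[s,1]}\Big|F_\e(t)-F_\e(s)+\beta\int_s^tF_\e\Big|\xrightarrow[\e\to0]{}0.
\]
By Gronwall's lemma, $F_\e(1)-e^{-\beta(1-s)}F_\e(s)\to0$. On the other hand $\limsup_{\e\to0}|F_\e(s)-1|\le C|\xi|\sqrt s$. Letting $s\to0$ we find $F_\e(1)\to e^{-\beta}$. Hence
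\begin{equation}\label{clt}
m_1^\e\longrightarrow G_1^{\otimes n}(x)\,dx\quad\text{weakly as }\e\to0.
\end{equation}
We take $\e=t^{-1/2}$. For $n=1$, together with the moment bounds, this gives the last statement of Theorem~\ref{th-heat}.

\stepp Let $\hat p_t(k)=\sum_xe^{ik\cdot x}p_t(x)$ for $k\in[-\pi,\pi]^d$. By \eqref{clt} and dominated convergence, for each $N$
\[
t^{\frac d2}\int_{|k|\le N/\sqrt t}\big|\hat p_t(k)-e^{-tk\cdot\DD k}\big|^2\,dk\xrightarrow[t\to\infty]{}0.
\]
By \eqref{smooth},
\[
t^{\frac d2}\int_{|k|>N/\sqrt t}|\hat p_t(k)|^2\,dk\le\frac{Ct^{\frac d2+1}}{N^2}\nr{\nabla p_t}^2\le\frac C{N^2},
\]
and the Gaussian satisfies the same bound. By Poisson's formula, the Fourier series of $G_t|_{\Z^d}$ is $e^{-tk\cdot\DD k}+O(e^{-ct})$ on $[-\pi,\pi]^d$. Parseval's identity gives the convergence in $\ell^2$.

For the convergence in $\ell^1$ we use the Cauchy--Schwarz inequality on $\{|x|\le N\sqrt t\}$, and the second moments on the complement. This completes the proof of Theorem~\ref{th-heat}.

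\stepp Assume $(A_2)$, and let $I_t(\zeta)=\sum_x\zeta(x/\sqrt t)|\psi_t(x)|^2$. Suppose first that $\zeta$ is real, continuous and bounded. We use \eqref{clt} with $n=1$, and with $n=2$ for the test function $\zeta\otimes\zeta$. This gives
\[
\E I_t(\zeta)\to\int\zeta G_1,\qquad\E I_t(\zeta)^2\to\Big(\int\zeta G_1\Big)^2.
\]
Thus $I_t(\zeta)$ converges to $\int\zeta G_1$ in $L^2$, hence in every $L^q$ with $q<\infty$ since it is bounded.

If $\zeta$ has polynomial growth, we write $\zeta=\zeta'+\zeta''$, where both terms are continuous, $\zeta'$ is bounded, $|\zeta''|\le|\zeta|$, and $\zeta''$ vanishes on the ball of radius $N$. By Jensen's inequality and \eqref{moments},
\[
\E|I_t(\zeta'')|^q\le\sum_x|\zeta''(x/\sqrt t)|^qp_t(x)\le\frac CN
\]
for large $t$. Letting $N\to\infty$ proves Theorem~\ref{th-self}.
\end{proof}

\section{The diffusion matrix at weak noise}\label{sec-weak}

It remains to relate $\DD(\la)$ to the motion without noise. The lower bound below is in the spirit of Mazur's inequality \cite{Maz}.

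\begin{proof}[Proof of Theorem~\ref{th-weak}]
\stepp The first statement is contained in \eqref{D}. We work in $\Mc_0\oplus\Mc_1$, on which $K$ is bounded and selfadjoint. Let $\varrho$ be the spectral measure of $K$ associated with $j_\xi$. We have
\[
e^{itH_\theta}(\xi\cdot X)e^{-itH_\theta}-\xi\cdot X=\int_0^te^{isK}j_\xi\,ds.
\]
Computing the norm of this kernel from its column of index $0$, we find
\begin{equation}\label{M}
M_\xi(t)=\int_\R\frac{2-2\cos(t\sigma)}{\sigma^2}\,d\varrho(\sigma),
\end{equation}
where the integrand is $t^2$ at $\sigma=0$. In particular $M_\xi(t)/t^2\to\nr{j_\infty}^2$, where $j_\infty$ is the orthogonal projection of $j_\xi$ onto $\ker K$.

\stepp Let $W$ and $R$ be given by Proposition~\ref{prop-corr}. Since $\Rc$ lies in the closure of the range of $K$, it is orthogonal to $j_\infty$. The inner product of \eqref{mean} with $j_\infty$ therefore gives $\nr{j_\infty}\le2\la\nr{W_2}$. With \eqref{D}, this is the lower bound in \eqref{weak}.

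\stepp Assume that $M_\xi$ is bounded. We average \eqref{M} over $t\in[0,T]$ and let $T\to\infty$. By Fatou's lemma, $\varrho(\{0\})=0$ and $2\int\sigma^{-2}\,d\varrho\le\sup M_\xi$. Hence $j_\xi=iKY$ for some $Y\in\Mc_0\oplus\Mc_1$ with $2\nr Y^2\le\sup M_\xi$.

We have $Q^*Y_1=\Pi_0KY=0$, so $Y\perp\Rc$. We also have $\Re\innp{j_\xi}Y=0$, since $K$ is selfadjoint. Using \eqref{mean} we get
\[
\xi\cdot\DD\xi=\Re\innp{-iKW_1}Y=\Re\innp{i\la\,\E(VW_2)}Y\le2\la\nr{W_2}\nr Y.
\]
Since $\gamma\nr{W_2}^2\le\xi\cdot\DD\xi$, we conclude that $\xi\cdot\DD\xi\le4\la^2\nr Y^2/\gamma$. This is the upper bound in \eqref{weak}.
\end{proof}

\begin{remark}
For $H=-\Delta$ we have $M_\xi(t)=2t^2$, so $\DD(\la)$ is of order $\la^{-2}$. For a dynamically localized Anderson model $M_\xi$ is bounded, so $\DD(\la)$ is of order $\la^2$. By Theorem~\ref{th-heat}, neither power of $\la$ in \eqref{moments} can be improved.
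\end{remark}

\end{document}
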